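# An Eyring–Kramers law for bistable diffusions under arbitrary forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the small-noise law of the transition time of a one-dimensional bistable diffusion with time-dependent drift. The forcing need not be periodic, slow or continuous, and optimal paths may be degenerate. Minus the logarithm of the survival probability is the integral of a rate of Eyring–Kramers form, with relative error $O(\sigma^2)$, uniformly in the forcing. For Berglund's oscillating double well with noisy phase, we deduce sharp mean transition times at every frequency and every strength of phase noise for which the phase mixes before the transition. For slowly varying phases this needs no extra hypothesis. Otherwise it needs a condition that all additive forcings satisfy. In particular, Berglund's formula holds in the range he conjectured, and we compute the corrections that appear beyond it.

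*2020 Mathematics Subject Classification.* 60H10, 34F05 (primary), 60F10 (secondary).

*Keywords.* Stochastic exit problem, non-autonomous diffusion, fluctuating barrier, Eyring–Kramers law.

## 1 Introduction

We study how long the solution of
$$dx_t=f(x_t,t)\,dt+\sigma\,dW_t \tag{1.1}$$
takes to pass from one attracting state to another. When $f=-V_0'$ for a fixed double-well potential $V_0$, this time is asymptotically exponential, with the Eyring–Kramers rate [Kr]
$$r_-=\frac{\omega_-\omega_0}{2\pi}\,e^{-2h_-/\sigma^2}. \tag{1.2}$$
Here $h_-$ is the depth of the initial well, and $\omega_-^2,\omega_0^2$ are the values of $|V_0''|$ at its bottom and at the saddle. Multidimensional versions are proved in [BEGK] for reversible diffusions and in [LMS, LS] for non-reversible ones with a Gibbs measure. Nectoux [Ne] recently treated non-Gibbsian diffusions with a smooth double-well potential. All these drifts are autonomous.

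For time-dependent drifts, most rigorous results identify only the exponent of the rate. This is the case for the exponentially slow forcings of [Fr, HI, LL]. For a fixed period, Berglund and Gentz [BG] describe the exit phase sharply, but not the rate. Prefactors for periodic forcing were derived formally in [LRH, MS, DR], and a formal linear response theory for the exponent is given in [SDRV]. Randomly fluctuating barriers have been studied in physics since [DG].

The closest earlier work is by Berglund [Be]. He considers
$$dx_t=b(x_t,y_t)\,dt+\sigma\,dW_t,\qquad dy_t=\varepsilon\,dt+\sigma\varrho\sqrt\varepsilon\,dB_t, \tag{1.3}$$
where $b=-\partial_xV_0$ has period $1$ in $y$, the Brownian motions are independent, and $\varrho>0$ is fixed. Let $r_\pm(y)$ be the rates (1.2) of the two wells at frozen $y$, and let $\langle\cdot\rangle$ denote the average over $y$. His main theorem states that the transition time satisfies
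$$\mathbb E\tau=\frac{1+o(1)}{\langle r_-\rangle}\qquad\text{if}\quad \langle r_-+r_+\rangle\ll\varepsilon\ll\langle r_-+r_+\rangle^{1/4}, \tag{1.4}$$
up to powers of $\sigma$, when the wells have equal minimal depths. For unequal depths the window is narrower. Thus $\varepsilon$ is exponentially small. Berglund conjectures that $\varepsilon\ll\sigma^2$ suffices as an upper bound.

Our main result, Theorem 2.2, dispenses with both periodicity and slowness. To each uniformly bistable drift we associate a rate
$$r(t)=\frac{\Omega_-(t)\Omega_0(t)}{2\pi}\,e^{-2H(t)/\sigma^2},$$
computed from two deterministic variational problems. We prove that, for all $t\ge0$,
$$\mathbb P\{\tau>t\}=\exp\Big\{-[1+O(\sigma^2)]\int_0^tr(s)\,ds+O(e^{-c/\sigma^2})\Big\}.$$

Since the errors are uniform in the drift, the result applies to (1.3) conditionally on the phase. This gives Theorem 2.3, a formula for $\mathbb E\tau$ that is uniform in $\varepsilon$ and $\varrho$. Theorem 2.4 evaluates it for slow forcing, for strong phase noise and for very fast forcing. Berglund's conjecture, with no condition on the well depths, is a special case.

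Section 2 states the results and ends with an outline of the proofs, which occupy Sections 3 to 6. Two appendices contain technical estimates.

### Notations

Positive constants $c,C$ may change from line to line. They depend only on the data in the hypotheses and on the cut-offs fixed below, never on $\sigma$, $\varepsilon$, $\varrho$ or time. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ for two-sided bounds. The noise intensity $\sigma$ is always small enough. Estimates stated for every $\eta>0$ hold for $\sigma\le\sigma_0(\eta)$. On functions of $(x,t)$, primes are $x$-derivatives and dots are time derivatives.

## 2 Results

### 2.1 Set-up

**Definition 2.1.** A Borel drift $f$ with a continuous target curve $\beta$ is *uniformly bistable* if the following hold.

- **(B1)** Each $f(\cdot,t)$ is $C^4$. On compact $x$-intervals, its derivatives of order $0$ to $4$ are bounded and continuous in $x$, uniformly in $t$. Moreover $xf(x,t)\le-Mx^2$ for $|x|\ge L$.
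- **(B2)** The equation $\dot x=f(x,t)$ has solutions $z_-,z_0,z_+$ on $\mathbb R$ such that consecutive terms of $-L<z_-<z_0<z_+<L$ differ by at least $\rho_0$. For $s\le t$,
$$\int_s^tf'(z_-)\le K-\lambda(t-s),\qquad \int_s^tf'(z_0)\ge\lambda(t-s)-K.$$
- **(B3)** For each $\eta>0$ there is $T_\eta$ with this property: a solution starting at any time $s$ in $[-L,L]$, at distance at least $\eta$ from $z_0$, is at distance less than $\eta$ from $z_-$ or $z_+$ from time $s+T_\eta$ on.
- **(B4)** One has $z_0+\rho_0\le\beta\le L$, and each interval of length $T_\eta$ contains a time at which $\beta\le z_++\eta$.

The *data* are the positive numbers $M,L,K,\lambda,\rho_0,T_\eta$ and the bounds and moduli in (B1). The transition time is $\tau=\inf\{t\ge0:x_t\ge\beta(t)\}$.

These conditions concern only the noiseless flow. Nothing is assumed about optimal paths.

### 2.2 The transition rate

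Fix a smooth $\psi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Fix $\delta\le\rho_0/4$, and $N$ with $N\rho_0/2\ge1+2\sup_{|x|\le L}|f|$. Set
$$\begin{aligned}
f_-&=(1-\psi_-)f-\psi_-N(x-z_-),&\psi_-&=\psi\big((z_0-x)/\delta\big),&&x\ge z_-,\\
f_0&=(1-\psi_0)f-\psi_0N(z_0-x),&\psi_0&=\psi\big((x-z_-)/\delta\big),&&x\le z_0.
\end{aligned}$$
The cut-offs prevent paths from waiting at no cost on the opposite solution. Define
$$A_-(x,t)=\inf\frac12\int_{-\infty}^t|\dot\gamma-f_-(\gamma,s)|^2ds,\qquad A_0(x,t)=\inf\frac12\int_t^\infty|\dot\gamma-f_0(\gamma,s)|^2ds.$$
In both cases $\gamma(t)=x$. In the first, $\gamma\ge z_-$ and $\gamma-z_-\to0$ at $-\infty$. In the second, $\gamma\le z_0$ and $\gamma-z_0\to0$ at $+\infty$.

We will see that $A_-$ increases and $A_0$ decreases in $x$. Hence a unique $m(t)\in(z_-(t),z_0(t))$ satisfies
$$A_-(m(t),t)=A_0(m(t),t)=:H(t).$$

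For $i\in\{-,0\}$, take a minimiser $\gamma$ for $A_i(m(t),t)$ and put $u=\dot\gamma-f_i(\gamma)$. Consider the bounded solution of
$$\dot v=2f_i'(\gamma)v+n,\qquad\dot n=-f_i''(\gamma)\,u\,v, \tag{2.1}$$
with $n(-\infty)=1$ if $i=-$, and $n(+\infty)=-1$ if $i=0$. Let $v_i(t)$ be the value of $v$ at time $t$. If there are several minimisers, take the largest value, which is upper semicontinuous and hence measurable. Finally, set
$$\Omega_i=\frac1{\sqrt{2\max(v_i,\sigma)}},\qquad r=\frac{\Omega_-\Omega_0}{2\pi}e^{-2H/\sigma^2},\qquad\Lambda(s,t)=\int_s^tr. \tag{2.2}$$
The truncation at $\sigma$ acts only at times whose contribution is negligible.

For a static drift, $u=2\dot\gamma$, $H=h_-$ and $v_i\equiv1/(2\omega_i^2)$. So (2.2) reduces to (1.2), and $m$ is the point at half the barrier height.

### 2.3 Main result: arbitrary forcing

**Theorem 2.2.** *Let $(f,\beta)$ be uniformly bistable, and fix $\delta$ small enough in terms of the data. Then for all $x_0\in[-L,z_0(0)-\rho_0/2]$ and all $t\ge0$,*
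$$\big|\log\mathbb P_{x_0}\{\tau>t\}+\Lambda(0,t)\big|\le C\sigma^2\Lambda(0,t)+e^{-c/\sigma^2}.$$

The drift may depend on $\sigma$, provided the data do not. If $f$ has any period $T$, integration in $t$ gives
$$\mathbb E\tau=\frac{T}{\Lambda(0,T)}\,[1+O(\sigma^2)]+O(T).$$
If $f$ is stationary and ergodic, for instance quasi-periodic, the survival probability decays at the rate $\mathbb E[r(0)]\,[1+O(\sigma^2)]$ for almost every realisation.

### 2.4 Main results: oscillating potentials

We return to (1.3), with $\varepsilon>0$ and $\varrho\ge0$, and write $D=\varepsilon\varrho^2\sigma^2$. We make the assumptions of [Be]:

- $b$ is $C^4$ and $1$-periodic in $y$;
- $b(\cdot,y)$ has exactly three zeros $x_-^*(y)<x_0^*(y)<x_+^*(y)$, all simple;
- $xb(x,y)\le-Mx^2$ for $|x|\ge L$.

The target is $\beta(t)=x_+^*(y_t)-\hat\rho$, where $\hat\rho\ge0$ is small. We require **one** of the following two conditions, in which $\varepsilon_0>0$ depends only on $b$.

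- **(S)** $\varepsilon(1+\varrho^2)\le\varepsilon_0$.
- **(R)** $\partial_xb(x_i^*(y),\tilde y)\ne0$ for all $y,\tilde y$ and $i\in\{-,0,+\}$.

Condition (R) leaves $\varepsilon$ and $\varrho$ unrestricted. It holds automatically for additive forcing $b=b_0(x)+g(y)$, for example for $x-x^3+A\cos2\pi y$ with $|A|<2/(3\sqrt3)$.

Call a continuous path $(y_s)_{s\in\mathbb R}$ *admissible* if (R) holds, or if its oscillation on each unit interval is at most a small constant $\theta_0$. By Lemma B.1, admissible paths give uniformly bistable drifts $b(x,y_s)$ with common data.

Given a path and a time $t$, freeze the path outside $[t-1/\sigma,t+1/\sigma]$. If the frozen path is admissible, let $r^\circ(t)$ be its rate (2.2) at time $t$. Otherwise put $r^\circ(t)=r_-(y_t)$. Define
$$\bar r=\mathbb E\,r^\circ(0)\qquad\text{for}\quad y_s=y_0+\varepsilon s+\sqrt D\,B_s,$$
where $y_0$ is uniform on $[0,1]$ and $B$ is a two-sided Brownian motion.

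**Theorem 2.3.** *Assume (S) or (R). Uniformly in $\varepsilon$, $\varrho$, $y_0$ and $x_0\in[-L,x_-^*(y_0)+\hat\rho]$,*
$$\mathbb E_{x_0,y_0}\tau=\frac1{\bar r}\Big[1+O\Big(\sigma^2+\frac{\bar r}{\varepsilon+D}\Big)\Big].$$

The rate $\bar r$ is exponentially small. The second error term compares it with the mixing rate of the phase.

To evaluate $\bar r$, let $m^*(y)\in(x_-^*(y),x_0^*(y))$ be the half-height point of $V_0(\cdot,y)$. Put
$$\Theta(x,y)=\partial_yV_0(x,y)-\begin{cases}(\partial_yV_0)(x_-^*(y),y),&x<m^*(y),\\ (\partial_yV_0)(x_0^*(y),y),&x>m^*(y),\end{cases}$$
$$\Gamma(y)=\int_{x_-^*(y)}^{x_0^*(y)}\frac{\Theta+\varrho^2\Theta^2}{\partial_xV_0}\,dx.$$

**Theorem 2.4.**

**(a) Slow forcing.** *If $\nu:=\varepsilon(1+\varrho^2)\le\sigma$, then*
$$\bar r=\big\langle r_-\,e^{2\varepsilon\Gamma/\sigma^2}\big\rangle\,\big[1+O(\sigma^2+\nu^2/\sigma^2)\big].$$

**(b) Strong phase noise.** *Let $b=b_0(x)+g(y)$, where $g\le0$ vanishes exactly on $\mathbb Z$ and $g''(0)<0$. Let $\gamma$ solve $\dot\gamma=-b_0(\gamma)$ and run from $x_-^*(0)$ to $x_0^*(0)$. Put $U=2|g''(0)|\dot\gamma$, and let*
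$$\ddot\varphi=U\,(1+\varepsilon\varrho^2\varphi),\qquad\varphi(-\infty)=\dot\varphi(-\infty)=0.$$
*If $\varepsilon/\sigma+\varrho\sqrt\varepsilon\le\sigma^{-1/7}$, then*
$$\bar r=\sigma\,r_-(0)\sqrt{\frac{2\pi}{\dot\varphi(\infty)}}\;\exp\Big\{-\frac{\varepsilon^2}{2\sigma^2}\int_{\mathbb R}U\frac{\varphi^2}{\dot\varphi^2}\Big\}\,\big[1+O(\sigma^{1/7})\big].$$

**(c) Very fast forcing.** *Assume (R), and let $r_{\rm av}$ be the rate (1.2) of the averaged drift $\langle b\rangle$. If $\mu:=(1+\sqrt D)/(\varepsilon+D)\le\sigma^2$, then*
$$\bar r=r_{\rm av}\,\big[1+O(\sigma^2+\mu/\sigma^2)\big].$$

Since $\varepsilon|\Gamma|\lesssim\nu$, Theorem 2.3 and part (a) give the following.

**Corollary 2.5.** *Under the assumptions of [Be] alone, if $\varepsilon(1+\varrho^2)\le\sigma^2$, then*
$$\mathbb E_{x_0,y_0}\tau=\frac1{\langle r_-\rangle}\Big[1+O\Big(\sigma^2+\frac{\varepsilon(1+\varrho^2)}{\sigma^2}+\frac{\langle r_-\rangle}\varepsilon\Big)\Big].$$

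### 2.5 Discussion

**The threshold $\varepsilon\ll\sigma^2$ is optimal.** Take $b=b_0(x-a(y))$ with $a$ non-constant. Then $r_-$ is constant, and
$$\Gamma=-a'\,(x_0^*-x_-^*)+\varrho^2a'^2h_-.$$
For $\varepsilon=k\sigma^2$ we get $\langle r_-\rangle\,\mathbb E\tau\to1/\langle e^{2k\Gamma}\rangle$, which is less than $1$ by Jensen's inequality. From this scale on, $\varrho$ enters the leading order.

**Additive forcing has a larger threshold.** In the setting of part (b), Laplace's method gives $\langle r_-\rangle\sim\sigma r_-(0)(2\pi/\int U)^{1/2}$, while $\dot\varphi(\infty)=\int U(1+\varepsilon\varrho^2\varphi)$. So $\bar r\sim\langle r_-\rangle$ exactly when $\varepsilon\ll\sigma$ and $\varepsilon\varrho^2\ll1$.

For large $\varepsilon\varrho^2$ one has $\dot\varphi(\infty)\ge e^{c\varrho\sqrt\varepsilon}$, because $U$ is bounded below on an interval. Phase noise can therefore lengthen the transition by a stretched exponential factor.

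**Fast forcing needs some hypothesis.** For $b_0=x-x^3$ and $b=b_0(x-\sin2\pi y)$, the averaged drift $-x/2-x^3$ has a single well.

**Limitations.** Outside the regimes of Theorem 2.4, $\bar r$ is an integral over $[0,1]$ if $\varrho=0$, but it remains an average over phase paths if $\varrho>0$. Theorem 2.2 describes the distribution function of $\tau$ and makes no claim about its density. The proofs use that $x$ is scalar.

### 2.6 Outline of the proof

We do not use the invariant measure, whose control limits the range in [Be]. We compute instead the reactive flux through the curve $m$, in the spirit of [Kr, LN]. This flux involves a density and a committor. By Siegmund duality [Si], the derivative of the committor is itself a density, so one estimate for single-well drifts controls both.

That estimate is proved in Section 3, at points where the action is smooth. Such points suffice, because two semiconcave functions are both regular where their sum is almost minimal. This is a quantitative form of an argument familiar from weak KAM theory [Fa]; see [DD] for smoothness of the quasipotential along minimisers.

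Section 4 computes the flux. Section 5 converts it into the law of $\tau$, and Section 6 averages over the phase.

We use Itô's formula for $W^{2,1}_q$ functions [Ky, §2.10] and two further standard results.

- **Schilder's bound** [FW, Ch. 3]. Fix $T,\eta,\eta'>0$. Except with probability $e^{-(a-\eta)/\sigma^2}$, the path $\sigma W$ is uniformly $\eta'$-close on $[0,T]$ to the primitive of some $u$ with $\frac12\|u\|_2^2\le a$. This is uniform for bounded $a$.
- **Interior estimate** [Li, Ch. VII], after rescaling. Suppose $\dot w=\frac{\sigma^2}2w''+b_1w'+b_2w+g$ in $Q=[x-\sigma^2,x+\sigma^2]\times[t-\sigma^2,t]$, with bounded measurable $b_1,b_2$. Then
$$|w(x,t)|+\sigma^2|w'(x,t)|\lesssim\sigma^{-4}\int_Q|w|+\sigma^2\sup_Q|g|. \tag{2.3}$$

## 3 Single-well drifts

Call $F(x,t)$ a *single-well drift* if:

- $F(0,t)=0$;
- its $x$-derivatives of order $1$ to $4$ are bounded and continuous in $x$, uniformly in $(x,t)$;
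- all solutions of $\dot x=F$ satisfy $|x(t)|\lesssim e^{-c(t-s)}|x(s)|$ for $t\ge s$.

In this section, endpoints $x$ range over an arbitrary fixed compact interval.

Suppose $x(t)=x(s)+\int_s^tF+g(t)-g(s)$. Apply Gronwall's lemma on successive intervals over which the unforced flow halves $|x|$. This gives
$$|x(t)|\lesssim e^{-c(t-s)}|x(s)|+\sum_{j\ge0}e^{-cj}\operatorname{osc}\big(g;[t-j-1,t-j]\cap[s,t]\big). \tag{3.1}$$
Linearising at $0$ gives $\int_s^tF'(0)\le C-c(t-s)$. By Cauchy–Schwarz, it follows that
$$\int_s^tF'(\gamma)\le C-c(t-s)\qquad\text{whenever }\|\gamma\|_{L^2(s,t)}\lesssim1. \tag{3.2}$$

### 3.1 The action

Let $A(x,t)$ be the infimum of $\frac12\int_{-\infty}^tu^2$ over paths with $\dot\gamma=F(\gamma,s)+u$, $\gamma(-\infty)=0$ and $\gamma(t)=x$.

**Lemma 3.1.** *One has $A(x,t)\asymp x^2$, and minimisers exist. They have the following properties.*

1. *They satisfy $\dot u=-F'(\gamma)u$. Both $\gamma$ and $u$ have the sign of $x$. Moreover $|u(t)|\asymp|x|$ and $|\gamma(s)|+|u(s)|\lesssim|x|e^{-c(t-s)}$.*
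2. *For a constant $C_0$,*
$$A(\tilde x,t)\le A(x,t)+u(t)(\tilde x-x)+C_0(\tilde x-x)^2. \tag{3.3}$$
*The function $A$ is Lipschitz in $(x,t)$, and $A'/x\asymp1$ almost everywhere.*
3. *Any two minimisers satisfy $|\gamma(s)-\tilde\gamma(s)|\ge e^{-C(t-s)}|\gamma(t)-\tilde\gamma(t)|$ for $s\le t$.*

*Proof.* By (3.1), $\|\gamma\|_\infty+\|\gamma\|_2\lesssim\|u\|_2$, so $A\gtrsim x^2$. A path that is linear during the last unit of time gives $A\lesssim x^2$. Weak compactness in $H^1$ gives a minimiser.

The Euler–Lagrange equation reads $u(s)=u(t)\exp\int_s^tF'(\gamma)$. Together with (3.1), (3.2) and comparison with unforced solutions, this proves part 1.

Adding $(\tilde x-x)(s-t+1)_+$ to $\gamma$ gives (3.3). Hence $A$ is Lipschitz in $x$, and $A'=u(t)$ wherever $A'$ exists. Truncating a minimiser, or prolonging it by a constant, gives the Lipschitz bound in $t$.

Restrictions of minimisers are minimisers. Adding the two inequalities (3.3) at time $s$ gives $(u-\tilde u)(\gamma-\tilde\gamma)\le2C_0(\gamma-\tilde\gamma)^2$. Part 3 now follows from Gronwall's lemma. ∎

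### 3.2 Extremals and regular points

Fix $t$, and put $t_0=t-L_0$ for a large constant $L_0$. On $(-\infty,t_0]$ consider
$$u(s)=\xi\exp\int_s^{t_0}F'(\gamma),\qquad\gamma(s)=\int_{-\infty}^se^{\int_{s'}^sF'(0)}\big[F(\gamma)-F'(0)\gamma+u\big](s')\,ds'. \tag{3.4}$$
For $|\xi|\le\xi_0$, with $\xi_0$ small, this is a contraction for $\gamma$ in a small ball of bounded continuous functions. It is $C^3$ in $(\gamma,\xi)$. Its solution is therefore $C^3$ in $\xi$ with uniform bounds, and $u$ and its $\xi$-derivatives decay exponentially.

Continue the solution up to time $t$ by the differential equations. By Lemma 3.1, if $L_0$ is large, every minimiser is one of these *extremals*, with $|\xi|\le\xi_0/2$. Solving backwards from $t$ to $t_0$ shows that
$$|\xi-\tilde\xi|\lesssim|\gamma(t)-\tilde\gamma(t)|+|u(t)-\tilde u(t)|. \tag{3.5}$$

Along an extremal, system (2.1) takes the form
$$v(s)=\int_{-\infty}^se^{2\int_{s'}^sF'(\gamma)}n(s')\,ds',\qquad n(s)=1-\int_{-\infty}^sF''(\gamma)\,u\,v. \tag{3.6}$$
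This is also a contraction on $(-\infty,t_0]$, and it gives $v,n\asymp1$ there. Hence $|v|+|n|\asymp1$ up to time $t$, and $v$ is $C^2$ in $\xi$ with uniform bounds.

Differentiate (3.6) twice in $\xi$. The only term that need not be Lipschitz in $\xi$ is $F''''(\gamma)\gamma_\xi^2uv$, and it is $O(|\xi|)$. Thus
$$v_{\xi\xi}(s;\xi)-v_{\xi\xi}(s;0)=O(|\xi|). \tag{3.7}$$

Both $(uv,un)$ and $(\gamma_\xi,u_\xi)$ solve the linearised extremal equations. Their Wronskian is constant and vanishes at $-\infty$. Dividing by $u$, and using continuity at $\xi=0$, we get
$$v\,u_\xi=n\,\gamma_\xi. \tag{3.8}$$

Let $\theta>0$ be a small constant. Call $(x,t)$ *regular* if, for some $k\in\mathbb R$,
$$A(\tilde x,t)\ge A(x,t)+k(\tilde x-x)-(1+4C_0)\theta^2\qquad\text{for }|\tilde x-x|\le2\theta. \tag{3.9}$$
Every point $(0,t)$ is regular. Where the minimiser is unique, we write $v(x,t)$ for the final value of $v$ along it.

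**Lemma 3.2.** *If $\theta$ is small enough, there is $\theta_1>0$ such that the following holds. A regular point $(x,t)$ has a unique minimiser $\gamma$. On the tube $\{(\tilde x,s):s\le t,\ |\tilde x-\gamma(s)|\le2\theta_1\}$:*

- *minimisers are unique, and $v\asymp1$;*
- *$A$ is $C^4$ and $v$ is $C^2$ in space, and $A',v,v'$ are Lipschitz in time, all with uniform bounds;*
- *almost everywhere,*
$$\dot A+FA'+\tfrac12A'^2=0,\qquad\dot v+(F+A')v'=(2F'+A'')v. \tag{3.10}$$

*Moreover $A''(0,s)=1/v(0,s)$, and $v''(x,s)-v''(0,s)=O(|x|)$ near $0$.*

*Proof.* Compare (3.3) and (3.9) at $x\pm\theta$. This shows that $u(t)=k+O(\theta)$. So $A(\cdot,t)$ is affine with slope $k$, up to $O(\theta^2)$, on $[x-2\theta,x+2\theta]$.

Now apply (3.3) with increments $\pm\theta$ at any point of $I=[x-\theta,x+\theta]$. Every minimiser ending in $I$ has $u(t)=k+O(\theta)$. By (3.5), their parameters lie in an interval $I^*$ of length at most $C_1\theta$, with $C_1$ independent of $\theta$.

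The image of $I^*$ under $\xi\mapsto\gamma(t;\xi)$ covers $I$. Hence $|\gamma_\xi(t)|\ge2/C_1$ somewhere in $I^*$. Since $\gamma_{\xi\xi}$ is bounded, for small $\theta$ we obtain
$$|\gamma_\xi(t)|\ge1/C_1\quad\text{on the }\theta\text{-neighbourhood of }I^*. \tag{3.11}$$
So each point of $I$ has exactly one minimiser, and the parameters of these minimisers fill an interval.

By Lemma 3.1(3), for any fixed $L_1$ these minimisers satisfy $|\gamma_\xi|\gtrsim1$ on $[t-L_1,t]$. There they sweep out a tube whose width is bounded below. In this tube $A'=u$, which gives uniqueness and the stated smoothness.

Identity (3.8) gives $n=A''v$, and hence $|v|\gtrsim1$. Taking $L_1\ge L_0$, continuity along the extremal shows that $v>0$. The two equations in (3.10) express $\frac d{ds}A(\gamma(s),s)=\frac12u^2$ and the equation for $v$.

Applied to the points $(0,s)$, this argument covers a fixed neighbourhood of $0$ at all times. If $L_1$ is large, $\gamma(s)$ lies well inside that neighbourhood for $s\le t-L_1$. This completes the tube. The last two claims follow from $n\equiv1$ at $\xi=0$, and from (3.7). ∎

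### 3.3 The density

Let $dX=F\,dt+\sigma\,dW$ with $X_{s_0}=0$, and let $p(x,t)$ be the density of $X_t$.

**Lemma 3.3.** *For every $\eta>0$, $t\ge s_0$ and $x\ge0$,*
$$\mathbb P\{X_t\ge x\}\le e^{-(A(x,t)-\eta)/\sigma^2}.$$
*The left tail obeys the analogous bound. For $t\ge s_0+1$, one also has $p+|p'|\le e^{-(A-\eta)/\sigma^2}$.*

*Proof.* Put $t_1=\max(s_0,t-T)$. By (3.1) there is $R_1$, independent of $T$, such that $|X_{t_1}|\le R_1$ except with probability $e^{-\sup A/\sigma^2}$.

Apply Schilder's bound on $[t_1,t_1+T]$ with $a=A(x,t)-\eta$. Outside the exceptional events, $X_t$ is within $e^{CT}\eta'$ of the endpoint of a controlled path from $X_{t_1}$ of cost at most $a$. By (3.2), moving the starting point of that path to $0$ moves its endpoint by $O(e^{-cT})$.

The new endpoint has action at most $a$, so it lies below $x-c\eta$. Taking $T$ large and then $\eta'$ small gives $X_t<x$. Since $\eta$ is arbitrary, the tail bound follows. The density bound then follows from (2.3). ∎

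**Proposition 3.4.** *Let $(x,t)$ be regular, with $t\ge s_0+\sigma^{-3}$. Put $\tilde p=(2\pi\sigma^2v)^{-1/2}e^{-A/\sigma^2}$. Then at $(x,t)$,*
$$p=\tilde p\,[1+O(\sigma^2)],\qquad\sigma^2p'=-\tilde p\,[A'+O(\sigma^2)].$$
*If in addition $x\gtrsim1$, then $\mathbb P\{X_t\ge x\}=(\sigma^2\tilde p/A')\,[1+O(\sigma^2)]$.*

*Proof.* Put $a=v^{-1/2}$ and $\Psi=a''/(2a)$. By (3.10), the ratio $w=p/\tilde p$ satisfies, in the tube,
$$\dot w=\frac{\sigma^2}2w''-\Big(F+A'-\sigma^2\frac{a'}a\Big)w'+\sigma^2\Psi w. \tag{3.12}$$
Lemma 3.3 gives $w\le e^{\eta/\sigma^2}$. Lemma 3.2 shows that $\Psi$ is bounded and that $\Psi(x,s)-\Psi(0,s)=O(|x|)$.

*Step 1: the backward diffusion.* For a time $t'$, consider
$$dY_s=-\big(F+A'-\sigma^2a'/a\big)(Y_s,t'-s)\,ds+\sigma\,dW_s,\qquad0\le s\le T:=C_2\log(1/\sigma).$$
Without noise, $\gamma(t'-s)$ is a solution. Along $\gamma$ we have $F'+A''=\frac d{ds}\log v-F'$. By (3.2), the integral of this quantity over an interval of length $s$ is at least $cs-C$. After shrinking $\theta_1$, the same holds along every path in the tube.

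Thus (3.1) applies to $Y_s-\gamma(t'-s)$ as long as $Y$ stays in the tube. Choose $\theta_2\ll\theta_1$, and start $Y$ within $\theta_2$ of $\gamma(t')$. Except with probability $e^{-c/\sigma^2}$, it stays within $\theta_1$ of $\gamma$ and ends with $|Y_T|\le\theta_2/2$. On this event, $\int_0^T|Y|$ has expectation $O(1+\sigma T)=O(1)$.

The same statements hold for a solution $\tilde Y$ started in $[-\theta_2,\theta_2]$, in the tube around $0$. Drive both by the same noise. After a bounded time both lie in the tube around $0$, so $|Y_T-\tilde Y_T|\lesssim e^{-cT}\le\sigma^4$ for large $C_2$.

*Step 2: the oscillation of $w$.* Let $\mathcal M(t')$ be the supremum of $w(x,s)$ over $|x|\le\theta_2$ and $s\ge t'$. By Itô's formula,
$$w(Y_0,t')=\mathbb E\big[w(Y_T,t'-T)\,e^{\sigma^2\int_0^T\Psi(Y_s,t'-s)\,ds};\ \text{no exception occurs}\big]+O(e^{-c/\sigma^2}),$$
and likewise for $\tilde Y$.

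By (2.3), $|w'|\lesssim\sigma^{-2}\mathcal M(t'-T-1)$ between the two endpoints. The two exponential weights differ by $O(\sigma^2)\big(1+\int_0^T(|Y|+|\tilde Y|)\big)$. Therefore
$$|w(Y_0,t')-w(\tilde Y_0,t')|\lesssim\sigma^2\big[1+\mathcal M(t'-T-1)\big]. \tag{3.13}$$

*Step 3: normalisation.* On $[-\theta_2,\theta_2]$, the integral of $p$ is $1-O(e^{-c/\sigma^2})$. The integral of $\tilde p$ is $1+O(\sigma^2)$, by Laplace's method and $A''(0)v(0)=1$. So at each time, $w=1+O(\sigma^2)$ somewhere in this interval.

Taking $\gamma=0$ in (3.13) gives $\mathcal M(t')\le2+C\sigma^2\mathcal M(t'-T-1)$. After $\lceil\sigma^{-2}\rceil$ iterations we obtain $\mathcal M(s_0+\sigma^{-3}/2)\le3$. Then (3.13) gives $w=1+O(\sigma^2)$ within $\theta_2$ of $\gamma$, at times in $[t-1,t]$.

Estimate (2.3), applied to $w-1$, gives $w'=O(1)$. This proves the formula for $p'$. For the tail, integrate over $[x,x+\theta_2]$ and bound the rest by Lemma 3.3. ∎

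## 4 The reactive flux

### 4.1 Two single-well problems

We first extend $f_-$ and $f_0$ to all $x$. For a large $R$, set $f_-=f$ on $[-R,z_-]$, and interpolate to $-N(x-z_-)$ across $[-R-1,-R]$. For $x\ge z_0$, set
$$f_0=(1-\psi_+)f+\psi_+N(x-z_0),\qquad\psi_+=\psi\big((z_+-x)/\delta\big).$$
By the choice of $N$,
$$f_-\le f\ \text{ on }[-L,L],\qquad f_0\le f\ \text{ for }x\le z_0,\qquad f_0\ge f\ \text{ for }x\ge z_0. \tag{4.1}$$
Define
$$F_-(x,t)=f_-(z_-(t)+x,t)-\dot z_-(t),\qquad F_0(x,t)=f_0(z_0(-t)-x,-t)-\dot z_0(-t).$$

Both are single-well drifts. Indeed, solutions of $\dot x=f_-$ return from infinity exponentially fast, and then enter $[-L,z_0-\delta/2]$ in bounded time. From there they lie between $z_-$ and a solution of $\dot x=f$. So they converge uniformly to $z_-$ by (B3), and exponentially by (B2).

The argument for $f_0$ is the same in reversed time. It uses the contrapositive of (B3): backward solutions from $[z_-+\delta/2,z_+-\delta/2]$ converge uniformly to $z_0$.

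By the sign statement in Lemma 3.1, $A_-$ and $A_0$ are the actions of $F_-$ and $F_0$ in these coordinates. They do not depend on $R$. Both cases of (2.1) become (3.6). Lemma 3.1 also shows that $m$ and $H$ are well defined and Lipschitz.

Within $\rho_0/2$ of $z_i$, the drift $f_i$ does not depend on $\delta$. So $A_i\asymp(x-z_i)^2$ there, with constants independent of $\delta$. By monotonicity, there are $c_1,c_2>0$, **independent of $\delta$**, such that
$$z_-+2c_1\le m\le z_0-2c_1,\qquad A_-,A_0\ge2c_2\ \text{ on the band }|x-m|\le c_1. \tag{4.2}$$
We take $\delta<c_1$ and $2\theta\le c_1$. Since $v_i\lesssim1$, we have
$$H\asymp1,\qquad e^{-2H/\sigma^2}\lesssim r\le\sigma^{-1}e^{-2H/\sigma^2}. \tag{4.3}$$

Write $\Lambda_*(t)=\Lambda(t-C_3,t+C_3)$, with $C_3$ a large constant.

**Lemma 4.1.** *For $x\in[z_-(t),z_0(t)]$,*
$$e^{-(A_-+A_0)(x,t)/\sigma^2}\lesssim\sigma^{-2}\Lambda_*(t).$$

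*Proof.* Suppose $x\le m(t)$. Follow a minimiser $(\gamma,u)$ of $A_0(x,t)$ until the first time $t'$ at which it meets $m$. By Lemma 3.1, $t'-t\lesssim1$.

Below $m$ we have $f_0\le f_-$. So the same control $u$, applied to $f_-$ from $(x,t)$, ends at or above $m(t')$. By monotonicity,
$$H(t')\le A_-(x,t)+\tfrac12\int_t^{t'}u^2,\qquad H(t')=A_0(x,t)-\tfrac12\int_t^{t'}u^2.$$
Thus $2H(t')\le(A_-+A_0)(x,t)$.

If $x\ge m(t)$, follow a minimiser of $A_-$ backwards and use $f_-\le f_0$ above $m$. This gives the same inequality.

Finally, $H$ is Lipschitz, so (4.3) gives $e^{-2H(t')/\sigma^2}\lesssim\sigma^{-2}\Lambda(t',t'+\sigma^2)$. ∎

Define the Lipschitz function
$$\Delta(t)=2H(t)-\min_{|x-m(t)|\le2\theta}(A_-+A_0)(x,t),$$
and call $t$ *good* if $\Delta(t)\le\theta^2$. At a good time, (3.3) for either action implies (3.9) for the other. So $(m(t),t)$ is regular for both problems.

The remaining times are negligible, because Lemma 4.1 gives
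$$e^{-2H(t)/\sigma^2}\le e^{-c/\sigma^2}\Lambda_*(t)\qquad\text{if }\Delta(t)\ge\theta^2/2. \tag{4.4}$$

### 4.2 The flux through $m$

Let $\ell=e^{\kappa/\sigma^2}$, where $\kappa>0$ is small, and fix $s,t$ with $s+\ell\le t$. Let $p$ be the density of the diffusion $X^-$ with drift $f_-$, started at $(z_-(s),s)$. For the diffusion $X^0$ with drift $f_0$, set
$$q(x,t')=\mathbb P_{x,t'}\{X^0_{t+\ell}\ge z_0(t+\ell)\}.$$
This function solves the backward Kolmogorov equation.

The pathwise flow of $X^0$ is an increasing homeomorphism. So $q(x,t')$ is the probability that the solution run backwards from $(z_0(t+\ell),t+\ell)$ is at most $x$ at time $t'$. In the coordinates of $F_0$, that solution is a single-well diffusion started at $0$. Hence $q$ is its tail and $q'$ is its density, and Section 3 applies to both.

Define
$$j=fpq+\frac{\sigma^2}2(pq'-p'q),\qquad J=(j-\dot m\,pq)\big|_{x=m}.$$
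On the band in (4.2), the forward and backward equations give $\partial_t(pq)+j'=0$.

**Proposition 4.2.** *One has*
$$\int_{s+\ell}^tJ=[1+O(\sigma^2)]\,\Lambda(s+\ell,t)+O\big(\Lambda_*(s+\ell)+\Lambda_*(t)\big).$$

*Proof.* At a good time, put $u_-=A_-'(m)$ and $u_0=-A_0'(m)$. Both are of order $1$. Differentiate $H=A_-(m)$ from the left and $H=A_0(m)$ from the right, comparing $m$ with the respective minimiser. At almost every good time,
$$\dot H=u_-\big(\dot m-f-\tfrac12u_-\big)=-u_0\big(\dot m-f-\tfrac12u_0\big).$$
Solving these equations gives
$$f-\dot m+\frac{u_-+u_0}2=\frac{u_-u_0}{u_-+u_0},\qquad\dot H=\frac{u_-u_0(u_0-u_-)}{2(u_-+u_0)}.$$

By Proposition 3.4, up to factors $1+O(\sigma^2)$, we have $\sigma^2pq'=2r$, $\sigma^2p'=-u_-p$ and $\sigma^2q'=u_0q$. Therefore
$$J=r\Big[\frac{2u_-}{u_-+u_0}+O(\sigma^2)\Big]=r\Big[1-\frac{2\dot H}{u_-u_0}+O(\sigma^2)\Big]. \tag{4.5}$$

Let $\phi$ be a Lipschitz function of $\Delta$ with values in $[0,1]$, equal to $1$ for $\Delta\le\theta^2/2$ and to $0$ for $\Delta\ge\theta^2$. By Lemma 3.3, (4.3) and (4.4),
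$$(1-\phi)(|J|+r)\le e^{-c/\sigma^2}\Lambda_*.$$
The integral of this term is within the claimed error.

It remains to treat the middle term of (4.5). The function $\Xi=\phi\,\Omega_-\Omega_0/(2\pi u_-u_0)$ is bounded and Lipschitz. To compare its values at two nearby good times, use the tube of the later time for $A_-$ and the tube of the earlier time for $A_0$. Now
$$-\int\phi\,r\,\frac{2\dot H}{u_-u_0}=\sigma^2\int\Xi\,\frac d{dt}e^{-2H/\sigma^2}.$$
Integrate by parts. The resulting integral is $O(\sigma^2\Lambda(s+\ell,t))$ by (4.3). The boundary terms are $O(\Lambda_*)$ by Lemma 4.1. ∎

## 5 Proof of the main result

The following elementary facts about (1.1) are proved in Appendix A. Their constants do not depend on $\delta$.

**Lemma 5.1.** *The following hold for any starting time.*

1. *From a point of $[-L,L]$ at distance at least $\rho_0/2$ from $z_0$, the process meets $z_0$ within time $T\ge1$ with probability at most $Te^{-c_3/\sigma^2}$.*
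2. *Fix $a\le\rho_0/8$ and $i\in\{-,0,+\}$, and start within $a$ of $z_i$. For either sign, with probability at least $e^{-C_4a^2/\sigma^2}$, the process stays within $3a$ of $z_i$ for one unit of time and ends with $\pm(x-z_i)\ge a$.*
3. *Fix $\kappa>0$. From $|x|\le e^{\sigma^{-3}}$, the process meets $z_-$ or $\{x\ge\beta\}$ within time $\ell$, except with probability $e^{-\sigma^{-3}}$.*
4. *After a time $T$ from $x$, the second moment is at most $e^{-MT}x^2+C$. From $[-L,L]$, the level $-R$ is reached within time $T\ge1$ with probability at most $CT\sigma^{-2}e^{-M(R^2-L^2)/2\sigma^2}$.*

We now fix the constants, in this order. Decrease $c_2$ so that $c_2\le c_3$. Choose $\delta$ and $\kappa$ with $C_4\delta^2+5\kappa<c_2/2$. Then choose $R$ so that reaching $-R$ within time $\ell^4$ has probability at most $\sigma^2\inf r$. This is possible by (4.3), because $H$ does not depend on $R$.

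Put $\Lambda_\ell(t)=\Lambda(t-2\ell,t+2\ell)$.

**Proposition 5.2.** *If $3\ell\le t-s\le\ell^4$, then*
$$\mathbb P_{z_-(s),s}\{\tau\le t\}=[1+O(\sigma^2)]\,\Lambda(s,t)+O\big(\ell\Lambda_\ell(s)+\ell\Lambda_\ell(t)\big). \tag{5.1}$$

*Proof.* The process coincides with $X^-$ until its exit time $\zeta$ from $(-R,z_0-\delta)$. Let $E_t$ be the event that $\zeta\le t$ and the exit is at the top. Set
$$Q(t)=\mathbb E\big[q(X^-_\zeta,\zeta);E_t\big].$$
By Lemma 5.1(2) and Lemma 3.3,
$$q(z_0-\delta,\cdot)\ge\tfrac12e^{-C_4\delta^2/\sigma^2}\quad\text{on }[s,t]. \tag{5.2}$$

*Step 1: $Q(t)$ equals the right-hand side of (5.1).* This step only needs $t-s\ge2\ell$. Let $\chi$ be a smooth function of $x-m$ that rises from $0$ to $1$ across the band. For $x\le z_0$, set
$$\mathcal G=\big(\partial_t+f\partial_x+\tfrac{\sigma^2}2\partial_x^2\big)(\chi q)=q\big(\dot\chi+f\chi'+\tfrac{\sigma^2}2\chi''\big)+\sigma^2\chi'q'.$$
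This function is supported in the band, and we extend it by zero. By (4.2) and Lemma 3.3, $|\mathcal G|\le e^{-c_2/\sigma^2}$. Itô's formula gives
$$Q(t)+\mathbb E\big[(\chi q)(X_t^-,t);\zeta>t\big]=\int_s^t\!\!\int p\,\mathcal G-\mathbb E\int_{\zeta\wedge t}^t\mathcal G(X^-_{t'},t')\,dt'. \tag{5.3}$$

The last term is at most $\ell^4e^{-c_2/\sigma^2}\mathbb P\{\zeta\le t\}$ in absolute value. By (5.2) and the choice of $R$, it is $O\big(e^{-c/\sigma^2}Q(t)+\sigma^2\Lambda(s,t)\big)$.

Next, split $[z_-,z_0]$ into short intervals and apply Lemmas 3.3 and 4.1. For $t'\in[s,t]$ this gives
$$\mathbb E\big[(q+q')(X^-_{t'},t');\ z_-\le X^-_{t'}\le z_0\big]\le\ell\,\Lambda_*(t'). \tag{5.4}$$
This bounds the second term on the left of (5.3). It also bounds the contribution of $[s,s+\ell]$ to the double integral.

On $[s+\ell,t]$, integration by parts and $\partial_t(pq)+j'=0$ give
$$\int p\,\mathcal G\,dx=\int(\dot\chi\,pq+\chi'j)\,dx=J+\frac d{dt}\int(\chi-\mathbf 1_{x>m})\,pq\,dx.$$
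The boundary terms in time are bounded by (5.4). Proposition 4.2 now completes Step 1.

*Step 2: from $Q$ to $\tau$.* On $E_t$, start $X^0$ from $(x_\zeta,\zeta)$ with the same noise as $x$. The two processes coincide until they leave the strip $|x-z_0|<\rho_0/2$.

By Lemma 5.1(1) and (3), the following holds except with conditional probability $\ell^5e^{-c_2/\sigma^2}$. The process $x$ meets $z_-$ or $\beta$ by time $\zeta+\ell$, and after leaving the strip it does not return to $z_0$ before $t+\ell$. By (4.1) and comparison, $X^0$ then stays on the same side of $z_0$ as $x$.

Outside the exceptional event, $\{\tau\le t+\ell\}$ and $\{X^0_{t+\ell}\ge z_0\}$ therefore both coincide with leaving the strip at the top. Using (5.2), we get
$$\mathbb P\big(E_t\cap\{\tau\le t+\ell\}\big)=Q(t)\,[1+O(e^{-c/\sigma^2})].$$
Up to such factors and the probability of reaching $-R$, it follows that $Q(t-\ell)\le\mathbb P\{\tau\le t\}\le Q(t)$. Step 1, applied at $t-\ell$ and at $t$, gives (5.1). ∎

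The edge terms in (5.1) can dominate, since $r$ may vary by exponential factors. We therefore cut the time axis at places where $r$ has little mass.

*Proof of Theorem 2.2.* Let $T=\ell^3$. By the pigeonhole principle, each interval $[2kT,(2k+1)T]$ contains an interval $[t_k-3\ell,t_k+3\ell]$ that carries a fraction $O(\ell^{-2})$ of its $\Lambda$-mass. Put
$$\Lambda_k=\Lambda(t_k,t_{k+1}),\qquad e_k=\sigma^2\Lambda\big(2kT,(2k+3)T\big).$$
Both are exponentially small, and $e_k\ge e^{-C/\sigma^2}$. For $s\in[t_k,t_k+\ell]$ and $t\in[t_{k+1},t_{k+1}+\ell]$, Proposition 5.2 gives
$$\mathbb P_{z_-(s),s}\{\tau\le t\}=\Lambda_k+O(e_k). \tag{5.5}$$

*Lower bound.* By Lemma 5.1, with probability $1-O(e^{-c/\sigma^2})$ the process meets $z_-$ during $[t_0,t_0+\ell]$, before $\tau$. Given such a meeting in $[t_k,t_k+\ell]$, it has another in $[t_{k+1},t_{k+1}+\ell]$, before $\tau$, with probability at least $1-\Lambda_k-Ce_k$. This follows from (5.5) and Lemma 5.1(3), (4). By the strong Markov property,
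$$\mathbb P\{\tau>t_n\}\ge(1-e^{-c/\sigma^2})\prod_{k<n}(1-\Lambda_k-Ce_k).$$

*Upper bound.* Let $\mathcal U(x)=1+e^{-2\sigma^{-3}}x^2$. We claim that
$$\mathbb E_{x,t_k}\big[\mathcal U(x_{t_{k+1}});\tau>t_{k+1}\big]\le(1-\Lambda_k+Ce_k)\,\mathcal U(x).$$
For $|x|\le e^{\sigma^{-3}}$, this follows from (5.5) and Lemma 5.1(3), (4). For larger $|x|$ we have $\mathcal U(x)\ge2$, and the moment bound shows that the left-hand side is at most $\frac23\mathcal U(x)$. Iterating the claim gives
$$\mathbb P\{\tau>t_n\}\le(1+e^{-c/\sigma^2})\prod_{k<n}(1-\Lambda_k+Ce_k).$$

Take logarithms, and use $\sum_{k<n}e_k\le2\sigma^2\Lambda(0,t_n+T)$. This proves the theorem at the times $t_n$. Every interval of length $3T$ has exponentially small $\Lambda$-mass, so monotonicity extends the result to all $t$. ∎

## 6 Averaging over the phase

We need to know how $r$ depends on the drift. Fix a small $\alpha>0$. Say that two uniformly bistable drifts with common data are *$d$-close* if, for $s\in\mathbb R$, $0\le a\le1$, $|x|\le L$, $k\le3$ and $i\in\{-,0\}$,
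$$\Big|\int_s^{s+a}\partial_x^k(\tilde f-f)(x,s')\,ds'\Big|\le d\,e^{\alpha|s|},\qquad|\tilde z_i(s)-z_i(s)|\le d\,e^{\alpha|s|}. \tag{6.1}$$
Lemma B.1 verifies the second condition in every case used below. The next lemma is also proved in Appendix B.

**Lemma 6.1.** *For $d$-close drifts, $\tilde H(0)=H(0)+O(d)$.*

*If moreover $0$ is a good time for $f$ and $d\le d_0$, with $d_0$ a small constant, then $\tilde\Omega_i(0)=\Omega_i(0)+O(d)$.*

*Suppose in addition that $f$ is static and that $\|(\tilde f-f)(\cdot,s)\|_{C^1[-L,L]}\le de^{\alpha|s|}$. Let $\dot\gamma=-f(\gamma)$ with $\gamma(0)=m$. Then*
$$\tilde H(0)=h_--\int_{\mathbb R}\dot\gamma(s)\,(\tilde f-f)(\gamma(s),s)\,ds+O(d^2). \tag{6.2}$$

For a static drift, $A_-+A_0=2h_-$ on the band, so every time is good.

### 6.1 Proof of Theorem 2.3

*Step 1: replacing $r$ by $r^\circ$.* Take an admissible path. Freezing it outside $[t-1/\sigma,t+1/\sigma]$ gives a drift that is $O(e^{-\alpha/\sigma})$-close, with the time origin placed at $t$. By Lemma 6.1, $r^\circ=r\,[1+O(\sigma^2)]$ at good times. At other times, both rates are at most $e^{-c/\sigma^2}\Lambda_*$ by (4.4). So Theorem 2.2 holds with $r^\circ$ in place of $r$.

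*Step 2: removing inadmissible paths.* For any continuous phase path, $x$ goes from $[-L,L]$ to $L$ in unit time with probability at least $e^{-C/\sigma^2}$. Its return times to $[-L,L]$ have exponential tails, by Appendix A. Hence $\mathbb E\tau^2\le e^{C/\sigma^2}$.

Also $r^\circ\ge e^{-C/\sigma^2}$. So for $T_*=e^{C_5/\sigma^2}$ with $C_5$ large, times beyond $T_*$ contribute $O(1)$ to $\mathbb E\tau$ and to
$$G_k(0),\qquad\text{where }\ G_k(s)=\int_s^\infty\exp\Big\{-k\int_s^tr^\circ\Big\}dt,\quad\tfrac12\le k\le2.$$

Under (S), the phase frozen outside $[-1/\sigma,T_*+1/\sigma]$ is inadmissible with probability at most $CT_*e^{-c/(\varepsilon_0\sigma^2)}$. This is less than $1/T_*$ if $\varepsilon_0$ is small. Under (R), it is always admissible.

Condition on the phase and use Step 1. Since $G_k\ge e^{c/\sigma^2}$, we obtain
$$(1-e^{-c/\sigma^2})\,\mathbb E_{y_0}G_{1+C\sigma^2}(0)\le\mathbb E_{x_0,y_0}\tau\le(1+e^{-c/\sigma^2})\,\mathbb E_{y_0}G_{1-C\sigma^2}(0). \tag{6.3}$$

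*Step 3: stationarity.* The function $G=G_k$ is bounded and satisfies $\dot G=kr^\circ G-1$. In particular $|\dot G|\le e^{-c/\sigma^2}G$. So $G$ is constant on $[0,2/\sigma]$ up to a factor $1+O(e^{-c/\sigma^2})$. For the stationary phase, $\mathbb E\dot G=0$, which means
$$k\,\mathbb E[r^\circ(0)G(0)]=1.$$

Put $\bar G(y)=\mathbb E_yG(1/\sigma)$. The variable $r^\circ(0)$ depends only on the phase before time $1/\sigma$, and $G(2/\sigma)$ only on the phase after it. By the Markov property,
$$k\,\mathbb E\big[r^\circ(0)\,\bar G(y_{1/\sigma})\big]=1+O(e^{-c/\sigma^2}). \tag{6.4}$$

Let $S$ be the first time at which the phase equals $\tilde y$ modulo $1$. Then $\mathbb E_yS\le1/\varepsilon$. If $D\ge\varepsilon$, Brownian scaling also gives $\mathbb E_yS\lesssim1/D$. Since $\dot G\ge-1$, we have $G(1/\sigma)\le S+G(S+1/\sigma)$. The strong Markov property gives
$$\bar G(y)\le\bar G(\tilde y)+\frac C{\varepsilon+D}\qquad\text{for all }y,\tilde y.$$
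Combining this with (6.4),
$$\bar G(y)=\frac{1+O(e^{-c/\sigma^2})}{k\bar r}+O\Big(\frac1{\varepsilon+D}\Big).$$
Inserting this in (6.3) proves the theorem. ∎

### 6.2 Proof of Theorem 2.4

Let $y^\circ$ be the phase frozen outside $[-1/\sigma,1/\sigma]$. The variable $Z=\sup_s|B_s|/(1+|s|)$ has Gaussian tails.

**(a)** Condition on $y_0=y$ and compare with the static drift $b(\cdot,y)$. We may take $d=C\sup_se^{-\alpha|s|}|y^\circ_s-y|$.

Write $\Theta_s=\Theta(\gamma(s),y)$. It decays exponentially in $|s|$, and $\dot\Theta_s=-\dot\gamma\,\partial_yb(\gamma,y)$ for $s\ne0$. Expand $b$ in $y$ in (6.2), and integrate by parts on each half-line. For admissible $y^\circ$ this gives
$$r^\circ(0)=r_-(y)\exp\Big\{\frac2{\sigma^2}\int\Theta_s\,dy^\circ_s+O\big(\sigma^2+d^2/\sigma^2\big)\Big\}. \tag{6.5}$$
For $d>d_0$, (6.5) holds trivially by (4.3), since $|\int\Theta\,dy^\circ|\lesssim d$.

The exponential of the linear term has mean
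$$\exp\Big\{\frac{2\varepsilon}{\sigma^2}\int_{-1/\sigma}^{1/\sigma}(\Theta_s+\varrho^2\Theta_s^2)\,ds\Big\}=e^{2\varepsilon\Gamma(y)/\sigma^2}\,[1+O(\sigma^2)],$$
where we used $ds=dx/\partial_xV_0$.

Tilting the measure by this exponential adds the drift $2\varepsilon\varrho^2\Theta_s$ to the phase. Under the tilted measure, therefore, $d^2/\sigma^2\lesssim\nu^2/\sigma^2+\nu\tilde Z^2$, where $\tilde Z$ has the law of $Z$. The remainder in (6.5) contributes a factor $1+O(\sigma^2+\nu+\nu^2/\sigma^2)$, and $\nu\le\sigma^2+\nu^2/\sigma^2$.

Inadmissible paths have probability at most $e^{-c/\sigma^3}$ under both measures, so they are negligible. Integrating over $y$ proves (a).

**(b)** Put $P=\sigma^{-1/7}$. Take $y_0\in[-\frac12,\frac12]$ and write $y_s=\sigma Y_s$, so that $Y_s=Y_0+\varepsilon s/\sigma+\varrho\sqrt\varepsilon B_s$. We first show that
$$\bar r=\sigma r_-(0)\,\mathcal I\,[1+O(\sigma^{1/7})],\qquad\mathcal I=\int_{\mathbb R}dY_0\;\mathbb E\exp\Big\{-\frac12\int UY^2\Big\}. \tag{6.6}$$
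Jensen's inequality gives $\mathcal I\ge e^{-CP^2}$.

Let $C_6$ be large, and consider the event $\{Z\le C_6P,\ |Y_0|\le10C_6P^2\}$. On it, $|y_s|\lesssim\sigma P^2(1+|s|)$, so the drift is $O(\sigma^2P^4)$-close to $b_0$. By Lemma 6.1 and Taylor's formula for $g$,
$$r^\circ(0)=r_-(0)\exp\Big\{-\frac12\int UY^2+O(\sigma P^6)\Big\},$$
and $\sigma P^6=\sigma^{1/7}$.

Off this event, we use a bound valid for every phase path:
$$H(0)\ge h_-(0)+c\min_{|s|\le1}|g(y_s)|. \tag{6.7}$$
To prove it, join the two minimisers at $(m(0),0)$ into a path $\hat\gamma$ with control $u>0$. Since $g\le0$, we have $z_-\le x_-^*(0)$ and $z_0\ge x_0^*(0)$. So $\hat\gamma$ crosses the interval between these two points.

On that interval, (4.1) gives $\dot{\hat\gamma}\le b_0(\hat\gamma)+(u+g)_+$, and hence $\frac12(u+g)_+^2\ge-2b_0(\hat\gamma)\dot{\hat\gamma}$. Thus $\frac12\int(u+g)_+^2\ge2h_-(0)$. Finally, $u^2-(u+g)_+^2\ge u\min(u,|g|)$, and $u\asymp1$ on $[-1,1]$. This proves (6.7).

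Now $\mathbb P\{Z>C_6P\}\lesssim e^{-cC_6^2P^2}$. If $Z\le C_6P$ and $|Y_0|>10C_6P^2$, then $|Y_s-Y_0|\le|Y_0|/2$ on $[-1,1]$. By (6.7) and (4.3), the complement of the event contributes $O(\sigma^{-2}e^{-cC_6^2P^2})$ to $\bar r/(\sigma r_-(0))$. The same bound holds for its contribution to $\mathcal I$, since the $Y_0$-integral is Gaussian and bounded for each $B$. Taking $C_6$ large proves (6.6).

To compute $\mathcal I$, set $a=\dot\varphi/(1+\varepsilon\varrho^2\varphi)$ and $\bar Y=\varepsilon\varphi/(\sigma\dot\varphi)$. Then $\dot a=U-\varepsilon\varrho^2a^2$ and $\dot{\bar Y}=\varepsilon/\sigma-U\bar Y/a$. Hence
$$\Pi(Y,s)=(1+\varepsilon\varrho^2\varphi)^{-1/2}\exp\Big\{-\frac a2(Y-\bar Y)^2-\frac12\int_{-\infty}^sU\bar Y^2\Big\}$$
solves
$$\partial_s\Pi=\tfrac12\varepsilon\varrho^2\,\partial_Y^2\Pi-\tfrac\varepsilon\sigma\,\partial_Y\Pi-\tfrac12UY^2\,\Pi.$$
Moreover $0\le\Pi\le1$, and $\Pi(Y_s,s)\to1$ almost surely as $s\to-\infty$. The Feynman–Kac formula and dominated convergence give $\mathcal I=\lim_{s\to\infty}\int\Pi(Y,s)\,dY$. This is the stated expression.

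**(c)** Let $\Phi(x,\cdot)$ be the periodic solution with zero mean of
$$\varepsilon\,\partial_y\Phi+\tfrac D2\,\partial_y^2\Phi=b-\langle b\rangle.$$
The maximum principle gives $\varepsilon|\partial_y\Phi|\lesssim1$, and the equation then gives $D|\partial_y^2\Phi|\lesssim1$. So $\Phi$ and $\partial_y\Phi$ are $O(1/(\varepsilon+D))$. The same holds for their first four $x$-derivatives on $[-L,L]$.

By Itô's formula,
$$\int_s^{s+a}(b-\langle b\rangle)(x,y_{s'})\,ds'=\Phi(x,y_{s+a})-\Phi(x,y_s)-\sqrt D\int_s^{s+a}\partial_y\Phi\,dB.$$
For fixed $x$, the stochastic integral and its $x$-derivatives have brackets $O((\varepsilon+D)^{-2})$. So their suprema over $a\le1$ have Gaussian tails on the scale $1/(\varepsilon+D)$. By the embedding $H^4\subset C^3$ and Jensen's inequality, the same is true of the $C^3[-L,L]$ norm.

Take a union bound over unit intervals. The frozen drift is then $d$-close to $\langle b\rangle$, with $d\lesssim\mu Z'+e^{-\alpha/\sigma}$, where $Z'$ has uniformly Gaussian tails. Lemma 6.1 and (4.3) give $r^\circ(0)=r_{\rm av}\,e^{O(d/\sigma^2)}$ for every value of $d$. Taking expectations proves (c). ∎

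## A Proof of Lemma 5.1

**Part 1.** During a time $T_{\rho_0/4}$, the deterministic solution stays at distance $\gtrsim1$ from $z_0$, and it ends within $\rho_0/4$ of $z_\pm$. By Gronwall's lemma, the process tracks it closely except with probability $e^{-c/\sigma^2}$. The endpoint again satisfies the hypothesis, so the argument can be iterated.

**Part 2.** Moving $x-z_i$ linearly to $\pm2a$ requires a control of size $O(a)$. By the Cameron–Martin formula, $\sigma W$ stays within $ca$ of the primitive of this control with probability at least $e^{-Ca^2/\sigma^2}$. Gronwall's lemma gives the claim.

**Part 4.** Apply Itô's formula to $x^2$ and to $e^{Mx^2/2\sigma^2}$. Both have non-positive drift for $|x|\ge L$. The first computation also shows that the entrance time of $[-L,L]$ exceeds $T$ with probability at most $e^{-MT}x^2/L^2$.

**Part 3.** Fix a small $a$. From $[-L,L]$, proceed as follows.

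1. If the process is within $a$ of $z_0$, push it away using part 2.
2. Track the flow until the process is within $a$ of $z_-$ or $z_+$.
3. Near $z_-$, push it across $z_-$. Near $z_+$, keep tracking until one unit before a time given by (B4), and then push it upwards.

This takes a bounded time. If $a$ is small in terms of $\kappa$, it succeeds with probability at least $2\ell^{-1/2}$.

By the entrance bound, from any $|x|\le e^{2\sigma^{-3}}$ we therefore succeed within time $\sigma^{-4}$ with probability at least $\ell^{-1/2}$. By Doob's inequality, the process leaves this range within time $\ell$ with probability at most $2e^{-2\sigma^{-3}}$. There are $\lfloor\sigma^4\ell\rfloor$ attempts, which proves the claim. ∎

## B Dependence on the forcing

**Lemma B.1.**

1. *Admissible paths give uniformly bistable drifts with common data.*
2. *If two admissible paths satisfy $\operatorname{dist}_{\mathbb R/\mathbb Z}(\tilde y_s,y_s)\le de^{\alpha|s|}$, their drifts are $O(d)$-close.*
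3. *Under (R), $\langle b\rangle$ is also bistable. For any two of these drifts, the first bound in (6.1) implies the second, up to a constant.*

*Proof.* We construct uniformly separated intervals $I_i(t)\ni x_i^*(y_t)$ with two properties. On each of them, $|f'|\ge\lambda$. Elsewhere in $[-L,L]$, the flow moves away from $I_0$ and towards $I_\pm$, at a relative speed bounded below.

Under (R), take fixed small neighbourhoods of the ranges of the $x_i^*$. They are disjoint, because $\partial_xb$ has alternating signs on them. These intervals also work for $\langle b\rangle$.

Otherwise, let $\bar y$ interpolate $y$ linearly between integer times. Take intervals of small radius $a$ centred at $x_i^*(\bar y_t)$, and then choose $\theta_0\ll a$.

In each case $I_i$ contains exactly one entire solution $z_i$, by forward or backward contraction. Conditions (B1)–(B3) follow, after enlarging $L$. If $\beta>z_++\eta$, then $\dot z_+\ge\lambda\eta$. This can last only for a time $O(1/\eta)$, which gives (B4).

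For parts 2 and 3, the difference $e=\tilde z_--z_-$ solves
$$\dot e=k(s)\,e+(\tilde f-f)(\tilde z_-,s),$$
where $k$ is a difference quotient of $f$. Under (R), $k\le-\lambda$ at all times. In part 2 without (R), $k\le-\lambda/2$ on the interval where $de^{\alpha|s|}$ is small, and the claimed bound is trivial outside that interval.

Variation of constants, with (B.1) below, gives $|e(s)|\lesssim de^{\alpha|s|}$. For $z_0$, reverse time. ∎

*Proof of Lemma 6.1.* Let $\gamma$ be a Lipschitz path in $[-L,L]$ and let $\omega$ be a bounded Lipschitz weight. Integration by parts in the first bound of (6.1) gives
$$\Big|\int_s^{s+a}\omega\,\partial_x^k(\tilde f-f)(\gamma,s')\,ds'\Big|\lesssim d\,e^{\alpha|s|},\qquad k\le2. \tag{B.1}$$
Along such a path, the cut-offs are Lipschitz weights, and replacing $\tilde z_i$ by $z_i$ costs $O(de^{\alpha|s|})$. So (B.1) also holds for $\tilde F_i-F_i$ along bounded non-negative Lipschitz paths. We drop the index $i$.

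*Extremals with the same parameter.* Fix $\xi\ge0$. By (B.1), the $\tilde F$-extremal solves (3.4) for $F$ with a residual $O(d)$ in the norm $\sup_se^{-\alpha|s|}|\cdot|$. For small $\alpha$, the contraction estimates for (3.4) and (3.6) also hold in this norm. Together with Gronwall's lemma on $[t_0,0]$, they give
$$|\tilde\gamma-\gamma|+|\tilde v-v|\lesssim d\,e^{\alpha|s|},\qquad|\tilde u-u|\lesssim d\,e^{-c|s|}. \tag{B.2}$$
The two extremals thus have endpoints and costs within $O(d)$ of each other. Applying this to minimisers of either drift gives $\tilde A(\cdot,0)=A(\cdot,0)+O(d)$. Hence $\tilde m(0)-m(0)$ and $\tilde H(0)-H(0)$ are $O(d)$.

*Good times.* Let $x$ be the point $m(0)$ in the coordinates of $F$. Let $\xi$ and $\tilde\xi$ be the parameters of minimisers at $m(0)$ and $\tilde m(0)$.

The function $A$ is $C^2$ near $x$, and $\tilde A=A+O(d)$. So (3.3) for $\tilde A$, with increments $\pm\sqrt d$, shows that the final momenta differ by $O(\sqrt d)$. By (B.2) and (3.5), $|\tilde\xi-\xi|\lesssim\sqrt d$.

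For small $d$, (3.11) therefore applies between $\xi$ and $\tilde\xi$. Since $\gamma(0;\tilde\xi)=x+O(d)$, we get $|\tilde\xi-\xi|\lesssim d$. So (B.2) holds for the two minimisers themselves. As $v\asymp1$, this proves the claim on $\Omega_i$.

*First variation.* Return to the original coordinates, and use $\dot u=-f_-'(\gamma)u$. Integration by parts gives
$$\tilde H-H=u(0)(\tilde m-m)-\int_{-\infty}^0u\,\big[\tilde f_-(\tilde\gamma)-f_-(\gamma)-f_-'(\gamma)(\tilde\gamma-\gamma)\big]+\frac12\int_{-\infty}^0(\tilde u-u)^2.$$

The bracket equals $(\tilde f-f)(\gamma)+O(d^2e^{2\alpha|s|})$. Where $de^{\alpha|s|}$ is small, this follows from Taylor's formula, because the cut-offs are inactive along both paths. Elsewhere it holds because all terms are bounded. Since $u$ decays exponentially and $\alpha$ is small, the errors integrate to $O(d^2)$.

The minimiser of $A_0$ gives the same identity on $(0,\infty)$, with boundary term $-u(0)(\tilde m-m)$. For a static drift, $u=2\dot\gamma$ on both half-lines. Adding the two identities cancels the boundary terms and yields (6.2). ∎

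## References

- [Be] N. Berglund, An Eyring–Kramers law for slowly oscillating bistable diffusions, *Probab. Math. Phys.* 2 (2021); arXiv:2007.08443.
- [BG] N. Berglund, B. Gentz, On the noise-induced passage through an unstable periodic orbit II: General case, *SIAM J. Math. Anal.* 46 (2014).
- [BEGK] A. Bovier, M. Eckhoff, V. Gayrard, M. Klein, Metastability in reversible diffusion processes I, *J. Eur. Math. Soc.* 6 (2004).
- [DD] M. V. Day, T. A. Darden, Some regularity results on the Ventcel–Freidlin quasi-potential function, *Appl. Math. Optim.* 13 (1985).
- [DG] C. R. Doering, J. C. Gadoua, Resonant activation over a fluctuating barrier, *Phys. Rev. Lett.* 69 (1992).
- [DR] M. I. Dykman, D. Ryvkine, Activated escape of periodically modulated systems, *Phys. Rev. Lett.* 94 (2005).
- [Fa] A. Fathi, *Weak KAM Theorem in Lagrangian Dynamics*, lecture notes (2008).
- [Fr] M. I. Freidlin, Quasi-deterministic approximation, metastability and stochastic resonance, *Physica D* 137 (2000).
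- [FW] M. I. Freidlin, A. D. Wentzell, *Random Perturbations of Dynamical Systems*, Springer.
- [HI] S. Herrmann, P. Imkeller, The exit problem for diffusions with time-periodic drift and stochastic resonance, *Ann. Appl. Probab.* 15 (2005).
- [Kr] H. A. Kramers, Brownian motion in a field of force and the diffusion model of chemical reactions, *Physica* 7 (1940).
- [Ky] N. V. Krylov, *Controlled Diffusion Processes*, Springer (1980).
- [LL] C. Landim, J. Lee, Metastability for one-dimensional parabolic equations with slowly varying drift, arXiv:2612.20432.
- [LMS] C. Landim, M. Mariani, I. Seo, Dirichlet's and Thomson's principles for non-selfadjoint elliptic operators with application to non-reversible metastable diffusion processes, *Arch. Ration. Mech. Anal.* 231 (2019).
- [LS] J. Lee, I. Seo, Non-reversible metastable diffusions with Gibbs invariant measure I: Eyring–Kramers formula, *Probab. Theory Related Fields* 182 (2022).
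- [LRH] J. Lehmann, P. Reimann, P. Hänggi, Surmounting oscillating barriers: path-integral approach for weak noise, *Phys. Rev. E* 62 (2000).
- [Li] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific (1996).
- [LN] J. Lu, J. Nolen, Reactive trajectories and the transition path process, *Probab. Theory Related Fields* 161 (2015).
- [MS] R. S. Maier, D. L. Stein, Noise-activated escape from a sloshing potential well, *Phys. Rev. Lett.* 86 (2001).
- [Ne] B. Nectoux, The Eyring–Kramers formula for non-Gibbsian diffusions in a double-well potential, arXiv:2612.22087.
- [Si] D. Siegmund, The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes, *Ann. Probab.* 4 (1976).
- [SDRV] V. N. Smelyanskiy, M. I. Dykman, H. Rabitz, B. E. Vugmeister, Fluctuations, escape, and nucleation in driven systems: logarithmic susceptibility, *Phys. Rev. Lett.* 79 (1997).
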